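# Vogan's K-type conjecture across boundary divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogan's formula for the $K$-types of a unipotent representation assumes that the associated variety has no $K$-orbit of codimension one, and it is false without that assumption. We extend the formula across such orbits, including those lying in Kleinian singularities of any ADE type. The $K$-types are the sections of a torsion-free extension of the admissible bundle, and this extension satisfies an index formula along every boundary divisor. In multiplicity one, smoothness in codimension one then implies that the $K$-types are exactly the locally $L^4$ half-forms. For nodal, possibly reducible, associated varieties, linear groups and integral infinitesimal character, they are the logarithmic half-forms with matching residues.

## 1. Introduction

### 1.1. Known results

Let $M$ be a unipotent Harish-Chandra module. Let $Z^\circ$ be the union of the open $K$-orbits in its associated variety $Z$, and let $E$ be the vector bundle on $Z^\circ$ given by its associated cycle. Vogan [V, Conjecture 12.1] conjectured that
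$$M\cong_K H^0(Z^\circ,E)\tag{1}$$
when the corresponding complex nilpotent orbit has boundary of codimension at least 4.

- Mason-Brown [MB] proved (1) when that codimension is at least 6 and $H^1(Z^\circ,E)=0$. He deduced (1) for complex groups when $Z\setminus Z^\circ$ has codimension at least 4.
- Losev, Mason-Brown and Matvieievskyi [LMM] proved (1) for all unipotent representations of complex groups.
- The best general result for real groups is due to Davis and Mason-Brown [DM]. They prove (1) when $\operatorname{Ann}M$ is the unipotent ideal of an orbit and $Z\setminus Z^\circ$ has codimension at least 2. They note that their method also applies to many covers.
- Building on [LeY, LoY], Yu [Y] constructs by quantization all special unipotent representations attached to quasi-distinguished dual orbits. Boundary divisors occur there, but they are treated inside the smooth locus of the affinization of a cover.

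We treat boundary divisors that remain in the singular locus, and also reducible associated varieties. The Cohen–Macaulay theorem of [DM] is an input. The main new ingredients are a local index formula (Proposition 3.1) and a comparison of the Hodge gradings on different components of $Z$ (Proposition 5.1).

### 1.2. Setting

Let $G_{\mathbb R}$ be a real reductive group in the sense of [DM]; nonlinear finite covers are allowed. For simplicity take its complexified Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$ to be semisimple. Let $\theta$ be the Cartan involution, $K$ the complexified maximal compact subgroup, and $G$ the simply connected group of $\mathfrak g$. After a harmless finite central extension, $K$ maps to $G$.

Let $\mathbb O\subset\mathfrak g^*$ be a nilpotent orbit of dimension $2n$, and let $\widetilde{\mathbb O}$ be a connected cover with deck group $\Pi$. Put $X=\operatorname{Spec}\mathbb C[\widetilde{\mathbb O}]$, with its finite map $\pi:X\to\mathfrak g^*$.

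Let $A$ be the canonical graded quantization of $X$ [LMM]. Thus $A$ is flat over $\mathbb C[\hbar]$, $A/\hbar A=\mathbb C[X]$, and $\hbar$ and $\mathfrak g$ have degree 1. The Rees algebra $U_\hbar$ of $U(\mathfrak g)$ maps to $A^\Pi$. The kernel of this map at $\hbar=1$ is the *unipotent ideal* $I(\widetilde{\mathbb O})$. Every special unipotent ideal has this form.

Several covers may define the same ideal. We choose one for which $U(\mathfrak g)\to A^\Pi/(\hbar-1)$ is onto. This is always possible, and every Galois cover qualifies; see (F2) below.

Let $M$ be an irreducible $(\mathfrak g,K)$-module with annihilator $I(\widetilde{\mathbb O})$. Write $Z^\circ=\bigsqcup\mathbb O_i$ as a union of $K$-orbits, and let $E_i$ be the semisimple equivariant bundles in the associated cycle. We say that $M$ has *multiplicity one* if every $E_i$ has rank one. Throughout we assume:

> **(H)** The cover $\widetilde{\mathbb O}\to\mathbb O$ is Galois, or every $E_i$ is irreducible.

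This is automatic for $\widetilde{\mathbb O}=\mathbb O$, for covers equivariant under $SL_m$, $SO_m$ or $Sp_{2m}$, and in multiplicity one. We write $\operatorname{gr}M$ for the associated graded module of the Hodge filtration. In particular $M\cong_K\operatorname{gr}M$.

### 1.3. Orders and degrees

Let $Y^\circ$ be a union of $K$-orbits in $\pi^{-1}(Z^\circ)$, with reduced closure $Y\subset X$. A *boundary point* is a point $z\in Y$ with $\dim Kz=n-1$. Then $Gz$ has codimension 2 in $X$. The transversal singularity of $X$ there is $\mathbb C^2/\Gamma_z$, for a finite, possibly trivial, group $\Gamma_z\subset SL_2$.

Choose functions $q_1,\dots,q_{n-1}$ vanishing at $z$ that are coordinates on $Kz$. They cut out a reduced formal curve $C_z\subset Y$. The $K$-action identifies the formal neighbourhood of $z$ in $Y$ with the product of $C_z$ and a formal polydisc, and equivariant sheaves are pulled back from $C_z$.

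An equivariant bundle on $Y^\circ$ is *admissible* if the isotropy Lie algebras act by half their character on the canonical bundle $\omega$. Locally such a bundle is $\omega^{1/2}\otimes\mathcal V$, where $\mathcal V$ is a local system with finite monodromy and $\mathfrak k$ acts by Lie derivatives.

On a branch of $C_z$ with uniformizer $t$, write a section as
$$s=\sum_j s_jv_j\,\Big(\frac{dt}{t}\wedge dq_1\wedge\dots\wedge dq_{n-1}\Big)^{1/2},$$
where the $v_j$ are a flat basis and the $s_j$ are Puiseux series in $t$. Its *order* is $\operatorname{ord}s=\min_j\operatorname{val}_t s_j\in\mathbb Q$. If $\operatorname{ord}s\ge0$, its *residue* is its class modulo sections of positive order. A flat metric on $\mathcal V$ makes $|s|^4$ a measure. This measure is finite near $z$ exactly when $\operatorname{ord}s>0$ on every branch.

Let $\mathcal G$ be a torsion-free equivariant extension of the bundle to $Y$. On each branch $b$ choose a $\mathbb C[[t]]$-lattice $\mathcal L_b$ in the bundle, with basis $s^1,\dots,s^r$, and put $\nu(\mathcal L_b)=\operatorname{val}_t\det(s^i_j)-r/2$. Define
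$$\deg_z\mathcal G=\Big[\mathcal G|_{C_z}:\bigoplus_b\mathcal L_b\Big]-\sum_b\nu(\mathcal L_b),\tag{2}$$
where $[P:Q]=\dim P/(P\cap Q)-\dim Q/(P\cap Q)$. This number does not depend on the lattices.

### 1.4. New results

The first theorem makes no assumption on the boundary.

**Theorem 1.** There are a $K\times\Pi$-stable variety $Y$ as above and a $K\times\Pi$-equivariant torsion-free coherent sheaf $\mathcal G$ on $Y$ with the following properties. If the cover is Galois, then $Y^\circ=\pi^{-1}(Z^\circ)$.

1. The bundle $\mathcal G|_{Y^\circ}$ is admissible, and $E=(\pi_*\mathcal G)^\Pi|_{Z^\circ}$.
2. The module $\operatorname{gr}M$ consists of the sections in $H^0(Z^\circ,E)=H^0(Y^\circ,\mathcal G)^\Pi$ that lie in $\mathcal G$ at every boundary point.
3. At every boundary point, $\deg_z\mathcal G=0$.

The next two theorems determine the boundary conditions for this $Y$ and $\mathcal G$.

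**Theorem 2.** Suppose that at each boundary point $C_z$ is smooth, and that either $\mathcal G$ has rank one there or $|\Gamma_z|\le3$. Then
$$M\cong_K\operatorname{gr}M=\{s\in H^0(Z^\circ,E):\ |s|^4\text{ is integrable near every boundary point}\}.$$

When there are no boundary points, this is (1).

**Theorem 3.** Suppose that $M$ has multiplicity one and that every $C_z$ is smooth or a node. Suppose also that one of the following holds:

- $Z^\circ$ is a single $K$-orbit;
- $G_{\mathbb R}$ is linear and $M$ has integral infinitesimal character.

Then at each node the orders of sections are integers on both branches or on neither. Call the node *integral* in the first case. There are $K\times\Pi$-equivariant identifications of the two residue lines at the integral nodes such that
$$M\cong_K\operatorname{gr}M=\left\{s\in H^0(Z^\circ,E):\ \begin{array}{l}\operatorname{ord}s\ge0\text{ on every branch, and}\\ \text{the two residues agree at every integral node}\end{array}\right\}.$$

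**Corollary 4.** Let $\widetilde{\mathbb O}=\mathbb O$.

1. The formula of Theorem 2 holds if $M$ has multiplicity one and $Z$ is regular in codimension one, for example normal.
2. It holds for every $M$ if $X$ is smooth in codimension two, for example if $\mathbb O$ is birationally rigid.
3. The formula of Theorem 3 holds if all codimension-two singularities of $X$ have type $A_1$, the group is linear, and $M$ has multiplicity one and integral infinitesimal character.

Part 2 is the smooth-locus situation familiar from [LeY, LoY, Y]. Parts 1 and 3 go beyond it.

**Examples.** Take the principal orbit for $SL_2(\mathbb R)$, so that $X=\mathbb C^2/\{\pm1\}$. For the holomorphic limit of discrete series, $H^0(Z^\circ,E)$ contains all odd weights, so (1) fails. Theorem 2 selects $1,3,5,\dots$. For the spherical principal series with infinitesimal character 0, the variety $Z$ is a node and $H^0(Z^\circ,E)$ contains every even weight twice. Theorem 3 selects each once.

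**Scope.** Some hypothesis is needed for a formula depending only on $E$. The spherical and nonspherical principal series of $SL_3(\mathbb R)$ with infinitesimal character 0 are unipotent and have the same associated cycle, but their $K$-types differ. There $C_z$ is a cusp. Outside the hypotheses of Theorems 2 and 3 we prove only Theorem 1. We also do not compute the residue identifications in Theorem 3.

## 2. Results used

**(F1) Hodge filtrations.** The Hodge filtration of $M$ is obtained by taking global sections of the Hodge filtration on its irreducible Beilinson–Bernstein localization at the dominant parameter. The filtered pieces have no higher cohomology [DV, Theorem 1.3]. Unipotent ideals are maximal [LMM, MM] and very weakly unipotent [DM, Proposition 5.9]; see also [MY]. Consequently $\operatorname{gr}M$ is a Cohen–Macaulay $S(\mathfrak g)$-module of dimension $n$ [DM, §1.3].

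**(F2) Canonical quantizations** [LMM, Chapters 5–6]. The algebra $A$ has a *parity*: a graded anti-involution $\sigma$ with $\sigma(\hbar)=-\hbar$ that is the identity modulo $\hbar$. It fixes $\mathfrak g$, by uniqueness of the quantum comoment map.

For the maximal cover defining a given ideal, $U(\mathfrak g)$ maps onto $A^\Pi/(\hbar-1)$. The same holds for a Galois cover. Indeed, the cokernel is then a Harish-Chandra bimodule supported on $\partial\mathbb O$ and killed by the maximal ideal $I(\widetilde{\mathbb O})$, so it is zero.

**(F3) Slices** [L1, §2], [L2, §2.3]. For a finite group $\Gamma\subset SL_2$, let $\mathsf e$ be its averaging idempotent. Let $H$ be the $(x,y,\hbar)$-adic completion of the Crawley-Boevey–Holland algebra
$$\mathbb C\langle x,y\rangle[\hbar]\#\Gamma\big/([x,y]=\hbar c),\qquad c=\sum_{\gamma\in\Gamma}\gamma=|\Gamma|\,\mathsf e .$$
Then $S=\mathsf eH\mathsf e$ is the completed canonical quantization of $\mathbb C^2/\Gamma$.

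If $Gz\subset X$ has codimension 2, the completion of $A$ at $z$ is $\mathbb W\widehat\otimes S$, with $\Gamma=\Gamma_z$. Here $\mathbb W$ is the formal Weyl algebra on $T_z^*(Gz)$, and the orbit is cut out by the maximal ideal of $S/\hbar S$. Completion is exact on finitely generated modules.

Given an $\mathfrak{sl}_2$-triple through $\pi(z)$ with semisimple element $h$, let $\zeta=2\,\mathrm{Eu}-h$ be the Kazhdan derivation, where $\mathrm{Eu}$ is the grading operator. The sign of $h$ is chosen so that the corresponding flow fixes $z$. The generating space of $\mathbb W$ can be chosen $\zeta$-stable, and $\zeta$ has positive weights on the maximal ideal of $S/\hbar S$. For points over $\mathfrak k^\perp$ we always take $h\in\mathfrak k$.

**(F4) Hodge modules** [Sa], [DV, §2]. Passing to the associated graded sheaf commutes with duality, smooth pullback and projective pushforward. A simple complex mixed Hodge module has a simple underlying $\mathcal D$-module, which determines it up to a one-dimensional Hodge structure.

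**(F5) Coherent continuation.** Suppose the group is linear and the infinitesimal character is integral. Let $\mathcal B$ be the flag variety and $W$ the Weyl group. For $\eta\in\mathbb O$, let $\mathcal B_\eta$ be the Springer fibre, of dimension $d=\dim\mathcal B-n$.

- (a) Consider the coherent continuation representation on modules with associated variety in $\overline{\mathbb O}$. None of its irreducible constituents occurs in the polynomials of degree less than $d$ on the space of weights [BV, BMSZ].
- (b) For an irreducible module, the multiplicity polynomials of the components of its associated variety are all proportional to the Goldie rank polynomial of its annihilator [Ch]; see also [Tr].
- (c) The map $H_{2d}(\mathcal B_\eta,\mathbb C)^{G_\eta}\to H_{2d}(\mathcal B,\mathbb C)$ is injective, by Springer theory [CG].

## 3. An index formula on Kleinian singularities

### 3.1. The half-form connection

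The following construction is standard; compare [V, Theorem 8.7] and [LeY].

In a quantization with a parity $\sigma$, each function $f$ has a $\sigma$-fixed lift $\hat f$, unique modulo $\hbar^2$. These lifts satisfy
$$\hat f\hat g\equiv\widehat{fg}+\tfrac\hbar2\{f,g\}\pmod{\hbar^2}.\tag{3}$$
Let $N$ be a module that is flat over $\mathbb C[\hbar]$ or over $\mathbb C[\hbar]/\hbar^2$, and let $J$ be an ideal killing $N/\hbar N$. For $f\in J$, the operator $L_f=\hbar^{-1}\hat f$ acts on $N/\hbar N$. With $\xi_f=\{f,\cdot\}$, equation (3) gives
$$L_f(gs)=gL_fs+\xi_f(g)s,\qquad L_{gf}=gL_f+\tfrac12\xi_f(g).$$
These are the rules for Lie derivatives of half-forms. Where $J$ defines a smooth Lagrangian, $f\mapsto\xi_f$ identifies $J/J^2$ with its tangent sheaf. There is therefore a unique connection $\nabla$ on $(N/\hbar N)\otimes\omega^{-1/2}$ for which $L_f=\operatorname{Lie}_{\xi_f}$.

### 3.2. The formula

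Let $R=\mathbb C[[x,y]]$, and let $H$ and $S$ be as in (F3). Their parity fixes $x$ and $y$ and inverts the elements of $\Gamma$.

Let $N$ be an $S$-module without $\hbar$-torsion. Suppose that $\mathcal G=N/\hbar N$ is finitely generated and torsion-free on a reduced curve $C\subset\operatorname{Spec}R^\Gamma$. On each punctured branch we have the connection $\nabla$, and we trivialize $\omega^{1/2}$ by $dt^{1/2}$. Let $\nu(\mathcal L_b)$ be the residue of the trace of the connection matrix in a basis of $\mathcal L_b$. For finite monodromy this agrees with §1.3. Define $\deg\mathcal G$ by (2).

**Proposition 3.1.** In this situation $\deg\mathcal G=0$.

*Proof.* The trace calculation below is a form of Tate's description of residues [Ta].

**Step 1: lifting to $H$.** The $H$-module $\widetilde N=\operatorname{Hom}_S(\mathsf eH,N)$ has no $\hbar$-torsion, and $\mathsf e\widetilde N=N$. Its reduction $\mathcal F$ embeds in $\operatorname{Hom}_{R^\Gamma}(R,\mathcal G)$. Hence $\mathcal F$ is finitely generated and has no nonzero submodule of finite length. Since $\mathcal F^\Gamma=\mathcal G$, Galois descent identifies $\mathcal F$ with the pullback of $\mathcal G$ away from the origin. So $\mathcal F$ is torsion-free on the reduced preimage $\widetilde C$ of $C$.

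Call an $H/\hbar^2$-module $P$ a *first-order module* if it is flat over $\mathbb C[\hbar]/\hbar^2$ and $P/\hbar P$ is finitely generated and torsion-free on $\widetilde C$. Then $\deg P:=\deg(P/\hbar P)^\Gamma$ is defined. It suffices to prove $\deg P=0$ for every such $P$.

**Step 2: the degree depends only on the ranks on the branches.** Let $P,P'$ have the same ranks. Denote their reductions by $\mathcal F,\mathcal F'$ and the invariants of these by $\mathcal G,\mathcal G'$. Identify the generic modules of $\mathcal F$ and $\mathcal F'$ equivariantly with one module $V$.

After a linear change of coordinates, $x$ is nonzero on every branch of $\widetilde C$. Choose a basis of $P$ over $\mathbb C[[x]][\hbar]/\hbar^2$. Then $P=\mathcal F\oplus\hbar\mathcal F$, the generator $x$ acts by multiplication, and $y$ acts as $y+\hbar T$, where
$$T:\mathcal F\to\mathcal F,\qquad[x,T]=c.$$
Extend $T$ to $V=\mathcal F[x^{-1}]$ by the recursion $Tv=x^{-1}(Txv+cv)$. Define $T'$ in the same way. The difference $\Delta=T'-T$ commutes with $x$ and maps a lattice into a lattice. It is therefore $\mathbb C((x))$-linear. We compute $\operatorname{Res}\operatorname{tr}\Delta\,dx$ in two ways.

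First, put $\mathcal F_0=\mathcal F\cap\mathcal F'$, and choose a $\mathbb C[[x]]$-basis $l_i$ of $\mathcal F_0$. The vectors $x^{-j}l_i$ with $j\geq1$ define a section $\iota$ of the projection $\operatorname{pr}:V\to V/\mathcal F_0$. The map $\delta=\iota x-x\iota$ sends $x^{-1}l_i$ to $-l_i$ and kills $x^{-j}l_i$ for $j>1$. Cyclicity of the trace on the finite-dimensional space $\mathcal F/\mathcal F_0$ gives
$$\operatorname{Tr}(c\mid\mathcal F/\mathcal F_0)=\operatorname{Tr}\big(\operatorname{pr}(xT-Tx)\iota\mid\mathcal F/\mathcal F_0\big)=\operatorname{Tr}(\operatorname{pr}T\delta).$$
The last trace may be taken on all of $V/\mathcal F_0$, since the operator has image in $\mathcal F/\mathcal F_0$. Subtract this identity from the one for $T'$ and use $c=|\Gamma|\mathsf e$. The result is
$$|\Gamma|\,[\mathcal G':\mathcal G]=\operatorname{Tr}(\operatorname{pr}\Delta\delta)=-\operatorname{Res}\operatorname{tr}\Delta\,dx.\tag{4}$$

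Second, take $f=\sum f_{ij}x^iy^j\in R^\Gamma$ vanishing to order one along every branch. Modulo $\hbar^2$, its lift $\hat f$ is the same ordered series plus a fixed multiple of $\hbar$. Hence, on $\mathcal G\cap\mathcal G'$,
$$L'_f-L_f=\sum_{i,j} f_{ij}x^i\sum_{a+b=j-1}y^a\Delta y^b.$$
Over an algebraic closure of $\mathbb C((x))$, the operator $y$ is semisimple and its eigenvalues are roots of $f(x,\cdot)$. The right side multiplies each block of $\Delta$ by the corresponding divided difference of $f(x,\cdot)$. It thus equals $f_y\Delta^{\mathrm{diag}}$, where $\Delta^{\mathrm{diag}}$ is the block-diagonal part.

Since $\xi_f(x)=-f_y$, the pullback of $\nabla'-\nabla$ to $\widetilde C$ is $-\Delta^{\mathrm{diag}}dx$. Pullback multiplies the sum of residues by $|\Gamma|$. Therefore
$$|\Gamma|\sum_b\big(\nu'(\mathcal L_b)-\nu(\mathcal L_b)\big)=-\operatorname{Res}\operatorname{tr}\Delta\,dx.\tag{5}$$
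Equations (4) and (5) give $\deg P'=\deg P$.

**Step 3: duality.** Choose $g$ in the maximal ideal of $R^\Gamma$, nonzero on every branch. Ore localization at $g$ is defined modulo $\hbar^2$. Put
$$P^*=\operatorname{Hom}_{\mathbb C}(P[g^{-1}]/P,\mathbb C),$$
made into a left module through $\sigma$. This is a first-order module with the same ranks as $P$. The invariant part of its reduction is the annihilator $\mathcal G^\perp$ of $\mathcal G$ in $\operatorname{Hom}(V^\Gamma,\Omega^1)$, for the pairing given by the sum of residues.

Since $\sigma(\hbar)=-\hbar$, the operator $L_f$ on $\mathcal G^\perp$ is minus the transpose of $L_f$. The Lie derivative of a one-form has residue zero, so the two connections are dual. Hence
$$\nu(\mathcal L_b^\perp)=-\nu(\mathcal L_b),\qquad \Big[\mathcal G^\perp:\bigoplus\mathcal L_b^\perp\Big]=-\Big[\mathcal G:\bigoplus\mathcal L_b\Big].$$
Thus $\deg P^*=-\deg P$. Step 2 gives $\deg P^*=\deg P$, so $\deg P=0$. ∎

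**Proposition 3.2.** Suppose in addition that $C$ is smooth and $m=|\Gamma|\le3$. Then $\nabla$ has at most a logarithmic pole on $\mathcal G$, with nilpotent residue.

*Proof.* Take $x,y$ to be eigenvectors of the cyclic group $\Gamma$. One of the generators $x^m,y^m,xy$ of $R^\Gamma$ is a uniformizer on $C$. Since $x^my^m=(xy)^m$ and $m\le3$, one of the first two is a uniformizer. Say it is $t=x^m$.

Then $\widetilde C$ is a $\Gamma$-stable graph $y=\varphi(x)$. The automorphism $y\mapsto y-\varphi(x)$ of $H$ commutes with $\sigma$, so we may assume $\widetilde C=\{y=0\}$. Now $T=\hbar^{-1}y$ acts on $\mathcal F=\widetilde N/\hbar\widetilde N$, and $[x,T]=c$.

For $f=xy$ we have $\hat f=(xy-\hbar c/2)\mathsf e$ and $\xi_f=-m\,t\partial_t$. On $\mathcal G$ this gives
$$xT-\tfrac m2=L_f=-m\big(\nabla_{t\partial_t}+\tfrac12\big).$$
So $\nabla_{t\partial_t}=-xT/m$ preserves $\mathcal G$. The operators $x$ and $T$ shift the characters of $\Gamma$ by one step in opposite directions, and $[x,T]$ vanishes on every nontrivial isotypic component. Therefore $(xT)^m=x^mT^m$ on $\mathcal G$. This operator maps $\mathcal G$ into $t\mathcal G$. ∎

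## 4. Proofs of Theorems 1 and 2

**Step 1: the Hodge lattice is stable under $A^\Pi$.** Let $M_\hbar\subset M[\hbar^{\pm1}]$ be the Rees module of the Hodge filtration. By our choice of cover, $A^\Pi$ acts on $M[\hbar^{\pm1}]$. The module $M'=A^\Pi M_\hbar$ is graded, $K$-stable and finitely generated over $U_\hbar$. We claim that the support of the $\hbar$-torsion module $M'/M_\hbar$ misses $Z^\circ$.

Suppose the cover is Galois. The cokernel of $U_\hbar\to A^\Pi$ reduces modulo $\hbar$ to $\mathbb C[\mathbb O]/\mathbb C[\overline{\mathbb O}]$, so it is supported on $\partial\mathbb O$. The module $M'/M_\hbar$ is a quotient of finitely many copies of this cokernel, which proves the claim.

Suppose instead that every $E_i$ is irreducible. Fix $i$, and work modulo $\hbar$-torsion modules whose support misses $\mathbb O_i$. Let $k$ be least with $M'\subset\hbar^{-k}M_\hbar$. The induced map modulo $\hbar$ is nonzero, and hence onto by irreducibility. Nakayama's lemma gives $M'=\hbar^{-k}M_\hbar$ along $\mathbb O_i$. Tensoring a torsion module with $A^\Pi$ does not enlarge its support, because $A^\Pi/\hbar A^\Pi$ is a commutative $S(\mathfrak g)$-algebra. Multiplying by $A^\Pi$ therefore gives $M'=\hbar^{-k}M'$ along $\mathbb O_i$. Hence $k=0$, as claimed.

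If $M'\ne M_\hbar$, then $(M'\cap\hbar^{-1}M_\hbar)/M_\hbar$ is a nonzero submodule of $\operatorname{gr}M$ of dimension less than $n$. This contradicts (F1).

**Step 2: the sheaf $\mathcal G$.** Put
$$\widetilde M=\operatorname{Hom}_{A^\Pi}(A,M_\hbar),\qquad\mathcal G=\widetilde M/\hbar\widetilde M.$$
The graded $A$-module $\widetilde M$ is $K\times\Pi$-equivariant, has no $\hbar$-torsion, and satisfies $\widetilde M^\Pi=M_\hbar$. Moreover $\mathcal G$ embeds in $\operatorname{Hom}_{\mathbb C[X]^\Pi}(\mathbb C[X],\operatorname{gr}M)$. So $\mathcal G$ is coherent and pure of dimension $n$, and $\widetilde M$ is finitely generated. Let $Y$ be the reduced support of $\mathcal G$. We have $\mathcal G^\Pi=\operatorname{gr}M$, and in the Galois case descent gives $Y^\circ=\pi^{-1}(Z^\circ)$.

The zero scheme of $\mathfrak k$ in $\mathbb O$ is the fixed scheme of $-\theta$, and is therefore smooth. So is its étale preimage in $\widetilde{\mathbb O}$. Since $\mathfrak k$ kills $\mathcal G$, the ideal $J$ of $Y$ kills $\mathcal G$ generically. By purity it kills $\mathcal G$ everywhere.

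Apply §3.1 on $Y^\circ$, using the parity of (F2). For $f\in\mathfrak k$, the operator $L_f$ is the differential of the $K$-action. Thus $\mathcal G|_{Y^\circ}$ is admissible, and $\nabla$ is the flat connection of §1.3. This proves Theorem 1(1).

A Cohen–Macaulay module equals its sections over the complement of any subset of codimension at least 2 in its support. Applying this to $\operatorname{gr}M=\mathcal G^\Pi$ proves Theorem 1(2).

**Step 3: restriction to a slice.** Let $z$ be a boundary point, and use (F3). The decomposition $T_z(Gz)=\mathfrak kz\oplus\mathfrak pz$ is into $\zeta$-stable Lagrangian subspaces. Let $\hat q_1,\dots,\hat q_{n-1}$ be a basis of the generators of $\mathbb W$ whose differentials kill $\mathfrak pz$. They commute and span a $\zeta$-stable space. Their symbols $q_i$ are coordinates on $Kz$, and we use them to define $C_z$. Put
$$N=\widetilde M^{\wedge z}\Big/\sum_i\hat q_i\,\widetilde M^{\wedge z}.$$
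This is an $S$-module with a compatible action of $\zeta$. By the product structure in §1.3, the $q_i$ form a regular sequence on $\mathcal G^{\wedge z}$. Hence $N$ has no $\hbar$-torsion, and $N/\hbar N=\mathcal G|_{C_z}$.

The differentials of the $q_i$ and of $\mathfrak k\subset J$ span $T_z^*(Gz)$. So the projection $C_z\to\operatorname{Spec}R^\Gamma$ is a closed embedding. We are therefore in the situation of §3.2.

**Step 4: comparison of connections.** We show that the connection of §3.2 for $N$ differs from that of §1.3 by a scalar one-form that is regular on each normalized branch.

The product parity on $\mathbb W\widehat\otimes S$ may differ from the global parity. By (3), the two systems of lifts differ by $\hbar$ times a derivation of $\widehat{\mathcal O}_{X,z}$. This derivation extends to the smooth $\Gamma$-cover, since that cover is étale in codimension one. Changing parity therefore adds $\alpha(\xi_f)$ to $L_f$, where $\alpha$ is a one-form that is regular on the cover. Its restriction to a normalized branch is regular, because ramified pullback cannot remove a pole of a one-form.

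Now use the product parity. If $f\in R^\Gamma$ vanishes on $C_z$, write $f=f'+\sum q_ig_i$ with $f'\in J$. By (3), the operator $L_f$ on $N/\hbar N$ is induced by
$$L_{f'}-\tfrac12\sum_i\{q_i,g_i\}.$$
We also have $\xi_{f'}(q_j)=\sum_iq_i\{q_j,g_i\}$. So $\xi_{f'}$ is tangent to $C_z$, and its trace on the conormal bundle of $C_z$ in $Y$ is $\sum_i\{q_i,g_i\}$. Its restriction to $C_z$ projects to $\xi_f$. The correction term thus removes exactly the Lie derivative of $(dq_1\wedge\dots\wedge dq_{n-1})^{1/2}$. This proves the comparison.

A regular one-form does not change $\nu$. Proposition 3.1 now gives Theorem 1(3). ∎

**Proof of Theorem 2.** If $C_z$ is smooth and the rank is one, take $\mathcal L=\mathcal G|_{C_z}$ in (2). Degree zero says that a generator has order $1/2$.

If $C_z$ is smooth and $|\Gamma_z|\le3$, Proposition 3.2 and Step 4 give a logarithmic connection with nilpotent residue. The monodromy is finite, so the residue is zero and the connection is regular.

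In both cases $\mathcal G|_{C_z}$ has a basis consisting of flat sections times $dt^{1/2}$. All orders lie in $\frac12+\mathbb Z$, and near $z$ the sheaf $\mathcal G$ consists exactly of the sections of positive order. Apply Theorem 1(2). ∎

## 5. The Hodge grading on different components

Suppose that $M$ has multiplicity one. On $E_i$, the grading operator differs from the Lie derivative along the dilation vector field by a $K$-equivariant endomorphism. This endomorphism is a constant $\kappa_i$.

**Proposition 5.1.** If $G_{\mathbb R}$ is linear and $M$ has integral infinitesimal character, then all the $\kappa_i$ are equal.

*Proof.* The restriction of $M$ to $(\mathfrak g,K^\circ)$ is a direct sum of $K$-conjugate irreducible modules, compatibly with Hodge filtrations. Every $\mathbb O_i$ meets the associated variety of any one summand. By linearity we may therefore assume $K=G^\theta$, which is connected.

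Write $M=H^0(\mathcal B,\mathcal M\otimes\mathcal O(\lambda-\rho))$, with $\lambda$ dominant and $\mathcal M$ an irreducible equivariant $\mathcal D_{\mathcal B}$-module. The stabilizers of $K$ on $\mathcal B$ have component groups of exponent at most 2. Thus $\mathcal M$ is the intermediate extension of a rank-one local system of order at most 2. It is self-dual as a Hodge module, up to twist.

Let $\mathcal K$ be the complexified Grothendieck group of equivariant mixed Hodge modules on $\mathcal B$ whose characteristic variety maps into $\overline{\mathbb O}$. Let $\overline{\mathcal K}$ be the corresponding group of $\mathcal D$-modules. For such a Hodge module $\mathcal N$ and a weight $\mu$, take the associated cycle along $\mathbb O_i$ of
$$R\Gamma\big(T^*\mathcal B,\operatorname{gr}\mathcal N\otimes\mathcal O(\mu-\rho)\big).$$
Its fibre at $\eta_i\in\mathbb O_i$ is a virtual representation of the Kazhdan torus of $\eta_i$. Let $\Phi^i_{\mathcal N}(\mu;v)$ be its character, divided by the character on the fibre of $\omega^{1/2}$. By (F1),
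$$\Phi^i_{\mathcal M}(\lambda;v)=v^{2\kappa_i}.\tag{6}$$
Put $v=e^\epsilon$ and expand $\Phi^i=\Phi^i_0+\epsilon\Phi^i_1+O(\epsilon^2)$. We need three properties.

*(i) Degrees.* The polynomials $\Phi^i_0$ and $\Phi^i_1$ in $\mu$ have degrees at most $d$ and $d+1$. The degree $d$ part of $\Phi^i_0$ determines the degree $d+1$ part of $\Phi^i_1$, by a rule independent of $i$.

To see this, conjugate the triples through the $\eta_i$ by $G$ to a single triple through $\eta$. By dévissage, $\Phi^i$ is a power of $v$ times $\chi_{\mathbb C^\times}(\mathcal B_\eta,\mathcal X\otimes\mathcal O(\mu-\rho))$ for some equivariant coherent class $\mathcal X$. Equivariant Riemann–Roch gives the degree bounds. It also expresses the two top parts as the ordinary and equivariant integrals of $c_1(\mu)^d/d!$ and $c_1(\mu)^{d+1}/(d+1)!$ over the $d$-dimensional cycle of $\mathcal X$. Both integrals depend only on the average of that cycle under the centralizer of the triple. By (F5c), the first integral determines this average.

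*(ii) Duality.* By (F4), the sheaf $\operatorname{gr}\mathcal M\otimes\mathcal O(-\rho)$ is Serre self-dual, up to shifts. On $\mathbb O_i$, Serre duality sends a bundle $F$ to $F^*\otimes\omega[n]$. Grothendieck duality for $T^*\mathcal B\to\mathfrak g^*$ therefore gives
$$\Phi^i_{\mathcal M}(-\mu;v)=(-1)^dv^k\,\Phi^i_{\mathcal M}(\mu;v^{-1}),$$
with $k$ independent of $i$ and $\mu$.

*(iii) Simple reflections* (compare [Tn]). For a simple root $\alpha$, let $C_\alpha$ be the operator on $\mathcal K$ given by pushforward followed by pullback along the corresponding $\mathbb P^1$-fibration. Extend $\Phi^i_{\mathcal N}$ linearly to the group ring of the weight lattice. After normalizing the shift and twist, (F4) and the projection formula give
$$\Phi^i_{C_\alpha\mathcal N}(\mu)=\Phi^i_{\mathcal N}\Big(e^{-\alpha}\,(1-v^2e^{\alpha})\,\frac{e^\mu-e^{s_\alpha\mu}}{1-e^{-\alpha}}\Big).$$
The three factors come from the relative canonical bundle, the divisor of covectors vanishing on the fibres, and the direct image of $\mathcal O(\mu-\rho)$. This operator on functions is independent of $i$, and equals $s_\alpha-1$ at $v=1$. On $\overline{\mathcal K}$, the operators $1+C_\alpha$ give the coherent continuation action.

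Now fix two orbits, numbered 1 and 2, and put $\Psi_j=\Phi^1_j-\Phi^2_j$. The map $\Psi_0$ factors through $\overline{\mathcal K}$ and is $W$-equivariant. By (i) and (F5a), its values are homogeneous of degree $d$.

Let $\Psi_1^{<}$ be the part of $\Psi_1$ of degree less than $d$. Changing the Hodge lift of a simple module shifts its filtration, and so changes $\Psi_1$ by a multiple of $\Psi_0$. Thus $\Psi_1^{<}$ also factors through $\overline{\mathcal K}$. By (iii), its restriction to $\ker\Psi_0$ is $W$-equivariant. By (F5a), that restriction is zero.

For $\mathcal M$, the two polynomials $\Phi^i_0$ are proportional by (F5b), and both equal 1 at $\lambda$. So $\Psi_0(\mathcal M)=0$. It follows that $\Psi_1(\mathcal M)$ has no terms of degree less than $d$. It has no term of degree $d$ by (ii), and none of higher degree by (i). Hence $\Psi_1(\mathcal M)=0$. Evaluating at $\lambda$ and using (6) gives $\kappa_1=\kappa_2$. ∎

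## 6. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** All the $\kappa_i$ are equal, either trivially or by Proposition 5.1. Smooth boundary points were treated in §4. There the conditions $\operatorname{ord}s\geq0$ and $\operatorname{ord}s>0$ are equivalent.

Let $C=C_z$ be a node, and let $N$ be the slice module of §4. A torsion-free module of rank one on both branches is either free or *split*, meaning a direct sum of free modules on the two branches.

Let $w_1,w_2>0$ be the weights of $\zeta$ on uniformizers of the branches. On branch $b$, the operator $\zeta$ acts on the leading term of a section of order $a$ by
$$w_ba+w.\tag{7}$$
Here $w$ is $2\kappa_i$ plus the weight of $(dq_1\wedge\dots\wedge dq_{n-1})^{1/2}$. It is the same on both branches.

*The free case.* Suppose $N/\hbar N$ is free, with a generator of orders $a_1,a_2$. This module has colength one in the sum of its two branch lattices. Degree zero therefore gives $a_1+a_2=0$. The weight of $\zeta$ on the closed fibre can be computed on either branch, so (7) gives $w_1a_1=w_2a_2$. Hence $a_1=a_2=0$.

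Thus $\mathcal G$ consists of the sections of order at least 0 whose residues agree, under the identification of both residue lines with the fibre of $\mathcal G$ at $z$. This identification is equivariant.

*The split case.* Suppose $N/\hbar N=\mathcal G_1\oplus\mathcal G_2$, with generators of orders $a_1,a_2$. Degree zero gives $a_1+a_2=1$. We prove that $a_1>0$ by elementary modifications, following the idea of Langton [La].

Put $N_0=N$. As long as $N_k/\hbar N_k$ is split, let $N_{k+1}$ be the kernel of the map from $N_k$ to the summand on the second branch. These submodules are $\zeta$-stable, and there are exact sequences
$$0\to\hbar^{k}\mathcal G_2\to N_k/\hbar N_k\to\mathcal G_1\to0.$$
The middle term is again torsion-free on the reduced node. The connections are unchanged, while $\zeta$ is increased by $2k$ on the second branch.

Suppose that $N_k/\hbar N_k$ is free for some $k\ge1$. Its generator has order $a_1$ on the first branch. By Proposition 3.1, it has order $-a_1$ on the second. Comparing weights gives $w_1a_1=-w_2a_1+2k$, so $a_1>0$.

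Otherwise every $N_k/\hbar N_k$ is split. Then $\hbar:N_{k-1}/N_k\to N_k/N_{k+1}$ is an isomorphism for all $k\geq1$. So $\varprojlim N/N_k$ has no $\hbar$-torsion and has reduction $\mathcal G_2$. Proposition 3.1, applied to the second branch alone, gives $a_2=1/2$. Hence $a_1=1/2$.

By symmetry $a_2>0$ as well, so $0<a_1,a_2<1$. The node is not integral, and $\mathcal G$ consists of all sections of order at least 0. Theorem 1(2) completes the proof. ∎

**Proof of Corollary 4.** Here $Y\to Z$ is finite and birational, so it is an isomorphism over the regular locus. Part 1 follows from Theorem 2.

The anti-symplectic involution $-\theta$ acts on $X$ and fixes $Y$ pointwise. At a smooth point of $X$, its fixed locus is smooth of dimension $n$. So $Y$ is smooth there, and Theorem 2 gives part 2.

At an $A_1$ point, lift the involution to the smooth local double cover, and linearize it together with the deck group. In the transversal surface $\mathbb C^2/\{\pm1\}$, the fixed locus is the image of the $(\pm1)$-eigenspaces of a linear map of determinant $-1$. It is therefore contained in the image of two distinct lines, which is a node. Hence $C_z$ is smooth or a node, and Theorem 3 gives part 3. ∎
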